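\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\DeclareMathOperator{\spec}{Spec}
\newcommand{\bl}{\mathrm{Bl}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}

\title{A short proof of local constancy of reduction type\\ for curves in $p$-adic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schrettner proved that the special fibre of a suitable regular model of a curve over a discretely valued field is unchanged by small perturbations of the equations of the curve. We give a short proof, using only Lipman's resolution of the unperturbed model and an elementary lemma on torsion. The proof also shows that the ambient scheme need not be regular and that the model need not be a local complete intersection.
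\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to give a simple proof of Schrettner's theorem \cite{Sch} that the reduction type of a curve is a locally constant function of its equations. Throughout, $R$ is an excellent discrete valuation ring with uniformiser $\pi$ and fraction field $K$. Here are two concrete instances \cite[Theorems 1.1 and 1.3]{Sch}.

\begin{thm}\label{intro_hyp}
Let $C: y^2=f(x)$ be a hyperelliptic curve, where $\operatorname{char}K\neq 2$ and $f\in R[x]$ is separable. If a separable $\wt f\in R[x]$ of the same degree agrees with $f$ modulo a high enough power of $\pi$, then $C$ and $C': y^2=\wt f(x)$ admit regular models whose special fibres coincide.
\end{thm}

\begin{thm}\label{intro_ci}
Let $F_1,\dots,F_{n-1}\in R[X_0,\dots,X_n]$ be forms cutting out a smooth curve $C\subseteq\mathbb P^n_K$. If forms $\wt F_i$ of the same degrees agree with the $F_i$ modulo a high enough power of $\pi$ and cut out a smooth curve $C'$, then $C$ and $C'$ admit regular models whose special fibres coincide.
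\end{thm}

Both come from the following general statement.

\begin{thm}[see Theorem \ref{main}]\label{intro_main}
Let $\cC$ be a model of a smooth projective curve $C/K$, embedded as a closed subscheme of a flat $R$-scheme $\cX$. There is an integer $d\geq 1$, depending only on $\cC\subseteq\cX$, with the following property. If $N\ge d$ and a model $\cC'\subseteq\cX$ of a smooth projective curve $C'$ is congruent to $\cC$ modulo $\pi^N$, then $C$ and $C'$ admit regular models whose special fibres coincide.
\end{thm}

Congruence means that the two ideal sheaves agree modulo $\pi^N$. The main theorem of \cite{Sch} (Theorem 5.3 there) is the case in which $\cX$ is regular and integral, $\cC\to\cX$ is a regular embedding, and $\cC'$ is $N$-close to $\cC$ (Definition \ref{def_close}). Indeed, $N$-close models are congruent modulo $\pi^N$, and an integral $R$-scheme with non-empty generic fibre is flat. The bound obtained in \cite[Remark 5.4]{Sch} depends also on the open cover on which the equations are compared; ours does not.

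The idea is as follows. We blow up $\cX$ inside its special fibre until the closure of $C$ is regular, and we take the closure of $C'$ in the same scheme. Each closure is obtained by pulling back the given model and discarding $\pi$-power torsion. The only difficulty is to bound this torsion independently of $\cC'$. We do so by expressing the bound as a condition modulo a fixed power of $\pi$, which $\cC'$ then inherits from $\cC$ (Lemma \ref{key}). It follows that the two closures agree modulo $\pi^2$, and this is enough to transfer regularity.

To our knowledge, the only earlier proof for general curves is the one in \cite{Sch}. It first constructs local formal automorphisms carrying $\cC$ to $\cC'$, by the method of Cutkosky and Srinivasan \cite{CS}, which uses Jacobian minors and a multivariate Hensel lemma. It then lifts these automorphisms through each step of the Cossart--Jannsen--Saito resolution by blowups in regular centres \cite{CJS}. Lemma \ref{key} replaces both steps. As it puts no condition on the centres, Lipman's classical theorem \cite{Lip} suffices in place of \cite{CJS}, and we apply it only to the fixed model $\cC$. Some resolution theorem is unavoidable, since already the case $\cC'=\cC$ asserts that $C$ has a regular model. We keep two ideas from \cite{Sch}: performing the same ambient blowups for both curves, and detecting regularity modulo $\pi^2$.

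For elliptic curves, local constancy can be read off from Tate's algorithm \cite{Tat}. For hyperelliptic curves there are results in \cite{DDMM, FN} under hypotheses on the reduction, and an explicit desingularisation procedure due to Liu \cite{Liu25}. The closest in spirit to our approach is the work of Liu and Lu \cite[\S6]{LL}. They follow congruences through blowups of closed points, and deduce that the infinitesimal fibres of the minimal regular model of an elliptic curve are determined by those of its minimal Weierstrass model.

On the algebraic side, Lemma \ref{key} is an elementary instance of a known principle, namely that Artin--Rees bounds survive small perturbations of an exact complex. See Eisenbud \cite{Eis} and Conrad--de Jong \cite[\S3]{CdJ}, and also Quy--Trung \cite{QT} for related results on normal cones. None of these results is used below.

\subsection{Layout}
Section \ref{sec_families} introduces congruence of subschemes and relates it to regularity. Section \ref{sec_strict} shows that congruence passes to strict transforms with a bounded loss of precision. Section \ref{sec_results} combines this with resolution of singularities to prove the theorems above.

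\subsection{Notation and conventions}
All $R$-schemes are of finite type. They are written $\cX,\cY,\cC$, and their generic fibres $X,Y,C$. As in \cite{Sch}, a \emph{model} of $C$ is a proper, flat, integral $R$-scheme with generic fibre $C$; it need not be normal. Nothing is assumed about the residue field. We use freely that an $R$-module is flat exactly when it has no $\pi$-torsion.

For an ideal $L$ of an $R$-algebra $B$ we put
\[(L:\pi^e)=\{b\in B\mid \pi^eb\in L\},\qquad L^\sat=\bigcup_{e\ge0}(L:\pi^e).\]

\section{Families of curves and congruences}\label{sec_families}

We begin with the two ways of saying that models are near each other.

\begin{defn}\label{def_close}
Closed subschemes $\cY,\cY'$ of an $R$-scheme $\cX$, with ideal sheaves $\mathcal I,\mathcal I'$, are \emph{congruent modulo $\pi^N$} if
\[\mathcal I+\pi^N\cO_\cX=\mathcal I'+\pi^N\cO_\cX.\]
They are \emph{$N$-close} \cite[Definition 2.1]{Sch} if they have the same codimension $r$ and, on each member of some affine open cover of $\cX$, their ideals can be written as $(f_1,\dots,f_r)$ and $(\wt f_1,\dots,\wt f_r)$ with $f_i\equiv\wt f_i \bmod \pi^N$.
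\end{defn}

Equality of ideal sheaves is a local condition, so $N$-closeness implies congruence modulo $\pi^N$. Congruence modulo $\pi$ says that the special fibres are equal as closed subschemes of $\cX$.

\begin{example}[{\cite[Example 2.2]{Sch}}]\label{ex_hyp}
Let $C:y^2=f(x)$ be as in Theorem \ref{intro_hyp}, of genus $g$. Form $\cX$ by gluing $\spec R[x,y]$ to $\spec R[u,v]$ via $u=1/x$, $v=y/x^{g+1}$. The equations $y^2=f(x)$ and $v^2=u^{2g+2}f(1/u)$ define a closed subscheme of $\cX$ which is finite and flat over $\mathbb P^1_R$ and is a model of $C$. Changing $f$ by a multiple of $\pi^N$, without changing its degree, gives a subscheme congruent to this one modulo $\pi^N$.
\end{example}

The next observation is a variant of \cite[Proposition 2.7]{Sch}.

\begin{prop}\label{regularity}
Let $\cY,\cY'\subseteq\cX$ be $R$-flat closed subschemes which are congruent modulo $\pi^2$. If $\cY$ is regular at a point $x$ of the common special fibre, then so is $\cY'$.
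\end{prop}

\begin{proof}
Let $(O,\mathfrak m)$ be the local ring of either scheme at $x$. Since $\pi\in\mathfrak m$ is not a zero divisor, $\dim O=\dim (O/\pi^2O)+1$. Since $\pi^2\in\mathfrak m^2$, the rings $O$ and $O/\pi^2O$ have the same cotangent space. So whether $O$ is regular depends only on $O/\pi^2O$, which is the same ring for $\cY$ and $\cY'$.
\end{proof}

\section{Congruences of strict transforms}\label{sec_strict}

In this section $p:\wt\cX\to\cX$ is a morphism of flat $R$-schemes which is an isomorphism on generic fibres. The \emph{strict transform} $\wt\cY$ of a closed subscheme $\cY\subseteq\cX$ is the scheme-theoretic closure of its generic fibre $Y$ in $\wt\cX$. It is the unique $R$-flat closed subscheme of $\wt\cX$ with generic fibre $Y$. Concretely, if an affine open $\spec B\subseteq\wt\cX$ maps into an affine open $\spec A\subseteq\cX$ on which $\cY$ has ideal $I$, then $\wt\cY$ has ideal $(IB)^\sat$ on $\spec B$. Our goal is the following.

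\begin{thm}\label{strict}
Let $\cY\subseteq\cX$ be an $R$-flat closed subscheme. There is an integer $c\ge0$ such that, for every $N>c$ and every $R$-flat closed subscheme $\cY'\subseteq\cX$ congruent to $\cY$ modulo $\pi^N$, the strict transforms $\wt\cY$ and $\wt\cY'$ are congruent modulo $\pi^{N-c}$.
\end{thm}

Saturation alone does not respect congruences: in a flat $R$-algebra $B$, the ideals $0$ and $\pi^NB$ have saturations $0$ and $B$. We therefore keep track of the map $I\otimes_AB\to B$, rather than just its image $IB$. Say that two $B$-linear maps $M\to B$ and $M'\to B$ \emph{agree modulo $\pi^N$} if some isomorphism of $B$-modules $M/\pi^NM\cong M'/\pi^NM'$ identifies the induced maps to $B/\pi^NB$.

\begin{lemma}\label{key}
Let $B$ be a flat $R$-algebra, let $N>c\ge0$, and let $\varphi:M\to B$ and $\varphi':M'\to B$ be $B$-linear maps which agree modulo $\pi^N$, with images $L$ and $L'$. If $\pi^c$ kills $\ker\varphi$ and $L^\sat/L$, then
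\[L^\sat+\pi^{N-c}B=(L')^\sat+\pi^{N-c}B.\]
\end{lemma}

\begin{proof}
We first claim that for $m\in M$,
\[\varphi(m)\in\pi^{c+1}B\quad\Longrightarrow\quad \pi^cm\in\pi^{c+1}M.\tag{$*$}\]
Indeed, if $\varphi(m)=\pi^{c+1}b$ then $b\in L^\sat$, so $\pi^cb=\varphi(m_1)$ for some $m_1\in M$. Then $m-\pi m_1\in\ker\varphi$, and so $\pi^cm=\pi^{c+1}m_1$.

Now $(*)$ says exactly that $\pi^c$ kills the kernel of $M/\pi^{c+1}M\to B/\pi^{c+1}B$. As $N\geq c+1$, it therefore holds for $\varphi'$ too.

Suppose that $\pi^{c+1}b\in L'$, say $\pi^{c+1}b=\varphi'(m')$. By $(*)$ for $\varphi'$, we have $\pi^cm'=\pi^{c+1}m_1'$ for some $m_1'\in M'$. Applying $\varphi'$ and cancelling $\pi^{c+1}$ in $B$ gives $\pi^cb=\varphi'(m_1')\in L'$. Thus $(L':\pi^{c+1})=(L':\pi^c)$, and by iteration $(L')^\sat=(L':\pi^c)$. By hypothesis, also $L^\sat=(L:\pi^c)$.

Finally, every ideal $H\subseteq B$ satisfies
\[(H:\pi^c)+\pi^{N-c}B=\bigl((H+\pi^NB):\pi^c\bigr),\]
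because both sides consist of those $b$ for which $\pi^c(b-\pi^{N-c}b_1)\in H$ for some $b_1\in B$. Since $L+\pi^NB=L'+\pi^NB$, the right-hand side is the same for $H=L$ and $H=L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
Cover $\wt\cX$ by finitely many affine opens $\spec B$, each mapping into an affine open $\spec A\subseteq\cX$. On each chart let $I\subseteq A$ be the ideal of $\cY$, and consider the multiplication map
\[\varphi:I\otimes_AB\to B,\]
whose image is $IB$. The morphism $\spec B[1/\pi]\to\spec A[1/\pi]$ is an open immersion, hence flat, so $\varphi$ becomes injective on inverting $\pi$. Thus $\ker\varphi$ and $(IB)^\sat/IB$ are finitely generated $B$-modules which vanish on inverting $\pi$. Choose $c$ so that $\pi^c$ kills both, on every chart. This choice does not involve $\cY'$.

Now let $I'\subseteq A$ be the ideal of $\cY'$, and define $\varphi':I'\otimes_AB\to B$ in the same way. As $A/I$ and $A/I'$ have no $\pi$-torsion, we have $I\cap\pi^NA=\pi^NI$ and $I'\cap\pi^NA=\pi^NI'$. Hence
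\[I/\pi^NI\;\cong\;(I+\pi^NA)/\pi^NA\;=\;(I'+\pi^NA)/\pi^NA\;\cong\;I'/\pi^NI',\]
compatibly with the maps to $A/\pi^NA$. Tensoring with $B$ over $A$ shows that $\varphi$ and $\varphi'$ agree modulo $\pi^N$. By Lemma \ref{key}, the ideals $(IB)^\sat$ and $(I'B)^\sat$ of the strict transforms agree modulo $\pi^{N-c}$.
\end{proof}

\section{Reduction types in families}\label{sec_results}

\subsection{Proof of local constancy}

We use resolution of surface singularities in its classical form.

\begin{thm}[{Lipman \cite{Lip}; see \cite[Theorem 8.3.44]{Liu02}}]\label{lipman}
Start with a reduced excellent Noetherian scheme of dimension $2$, and alternately normalise and blow up the reduced singular locus. After finitely many steps the result is regular.
\end{thm}

By a standard argument, which we include, this resolution extends to any ambient scheme.

\begin{cor}\label{ambient}
Let $\cC$ be a model of a smooth projective curve $C$, embedded as a closed subscheme of a flat $R$-scheme $\cX$. There is a proper morphism $p:\wt\cX\to\cX$ of flat $R$-schemes, which is an isomorphism on generic fibres, such that the strict transform $\wt\cC$ is regular.
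\end{cor}

\begin{proof}
Let $\cC_n\to\dots\to\cC_0=\cC$ be the sequence given by Theorem \ref{lipman}. As $C$ is regular, no step changes the generic fibre. We claim that each step is the blowup of a closed subscheme $D_i\subseteq\cC_i$ supported on the special fibre. Only a normalisation $\nu:\cC_{i+1}\to\cC_i$ needs an argument. It is finite by excellence, so for large $a$ the sheaf $\pi^a\nu_*\cO_{\cC_{i+1}}$ is an ideal of $\cO_{\cC_i}$ containing $\pi^a$. Over an affine open with normalisation $\spec A'$, the $j$-th power of this ideal is $\pi^{aj}A'$ for $j\ge1$. Its Rees algebra thus agrees in positive degrees with a polynomial ring $A'[T]$, so its blowup is $\operatorname{Proj}A'[T]=\spec A'$. This proves the claim.

Put $\cX_0=\cX$ and $\cX_{i+1}=\bl_{D_i}\cX_i$. Inductively, $\cC_{i+1}=\bl_{D_i}\cC_i$ is a closed subscheme of $\cX_{i+1}$ \cite[Corollary II.7.15]{Har}. These blowups are proper and leave the generic fibre unchanged. They preserve flatness, since a Rees algebra of a ring without $\pi$-torsion has no $\pi$-torsion. Take $\wt\cX=\cX_n$. Its closed subscheme $\cC_n$ is flat with generic fibre $C$, so it equals $\wt\cC$.
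\end{proof}

We can now prove the main result, which gives Theorem \ref{intro_main} with $d=c+2$.

\begin{thm}\label{main}
Let $\cC$ be a model of a smooth projective curve $C/K$, embedded as a closed subscheme of a flat $R$-scheme $\cX$. There is an integer $c\ge0$ with the following property. If $N\ge c+2$ and a model $\cC'\subseteq\cX$ of a smooth projective curve $C'$ is congruent to $\cC$ modulo $\pi^N$, then $C$ and $C'$ have regular models which lie in a common $R$-scheme and are congruent modulo $\pi^{N-c}$. In particular, the special fibres of these models coincide.
\end{thm}

\begin{proof}
Take $p:\wt\cX\to\cX$ from Corollary \ref{ambient}, and take $c$ from Theorem \ref{strict} applied to $\cY=\cC$. The strict transform $\wt\cC'$ is flat and integral, being the closure of $C'$. It is proper over $R$, being closed in $p^{-1}(\cC')$. So it is a model of $C'$, and in the same way the regular scheme $\wt\cC$ is a model of $C$.

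By Theorem \ref{strict}, these two models are congruent modulo $\pi^{N-c}$. Since $N-c\ge2$, Proposition \ref{regularity} shows that $\wt\cC'$ is regular at every point of its special fibre. Its remaining points lie on the smooth curve $C'$, so $\wt\cC'$ is regular.
\end{proof}

\subsection{Hyperelliptic curves and complete intersections}

Theorem \ref{intro_hyp} follows at once from Theorem \ref{main} and Example \ref{ex_hyp}. In Theorem \ref{intro_ci} the given forms need not define a flat $R$-scheme, but Lemma \ref{key} deals with this too.

\begin{proof}[Proof of Theorem \ref{intro_ci}]
Smooth complete intersection curves are connected, so the closures $\cC,\cC'$ of $C,C'$ in $\mathbb P^n_R$ are models. On a standard chart $\spec B$ of $\mathbb P^n_R$, let $f_i$ be the dehomogenisation of $F_i$, and define
\[\varphi:\;B^{n-1}/\langle f_ie_j-f_je_i\rangle_{i<j}\to B,\qquad e_i\mapsto f_i.\]
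The kernel of $\varphi$ is the first Koszul homology of the $f_i$. It vanishes on inverting $\pi$, because at each point of $\spec B[1/\pi]$ the $f_i$ either form a regular sequence or generate the unit ideal. As $B$ is Noetherian, some $c_0$ therefore satisfies the hypothesis on $\varphi$ in Lemma \ref{key} on all $n+1$ charts. If $\wt F_i\equiv F_i\bmod\pi^N$ with $N>c_0$, the map built in the same way from the $\wt F_i$ agrees with $\varphi$ modulo $\pi^N$. By the lemma, $\cC$ and $\cC'$ are congruent modulo $\pi^{N-c_0}$, and Theorem \ref{main} applies once $N$ is large.
\end{proof}

\end{document}
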